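\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PS}{\mathcal{P}_{4,5}}

\begin{document}

\title{Partitioning planar graphs without $4$-cycles and $5$-cycles into two linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Planar graphs without $4$-cycles and $5$-cycles, the subject of Steinberg's Conjecture, need not be $3$-colorable.
Cho, Choi, and Park showed that the vertices of such a graph can be split into two induced forests of maximum degree at most $3$ and $4$, and they asked whether the first bound can be reduced to $2$ at the expense of the second.

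We prove that both bounds can be reduced to $2$: every planar graph without $4$-cycles and $5$-cycles has a vertex partition into two induced linear forests.
By a construction of Sittitrai and Nakprasit, neither bound can be reduced further, however large the other one is.
The result is new even if the parts may contain cycles, in which case the best known pairs of bounds were $(3,3)$ and $(2,6)$.
It also holds for list coloring and on the projective plane.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and have no loops or parallel edges.
Four colors suffice to properly color a planar graph, and three suffice if it has no triangle.
Steinberg conjectured in 1976 that three colors also suffice for the class $\PS$ of planar graphs with no cycle of length $4$ or $5$.
Cohen-Addad et al.~\cite{CHKLS} found a counterexample.
A related line of work asks what can be done for $\PS$ with only two colors, when each color class is allowed to induce a few edges at every vertex.

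We use the notation of~\cite{CCP}.
For graph classes $\G_1,\ldots,\G_k$, a \emph{$(\G_1,\ldots,\G_k)$-partition} of a graph $G$ splits $V(G)$ into sets $V_1,\ldots,V_k$ with $G[V_i]\in\G_i$ for all $i$.
We write $\Delta_d$ for the graphs of maximum degree at most $d$, $\F$ for the forests, and $\F_d$ for $\F\cap\Delta_d$.
The members of $\F_2$ are the \emph{linear forests}.

Poh~\cite{Poh} and Goddard~\cite{Goddard} proved that all planar graphs have $(\F_2,\F_2,\F_2)$-partitions.
For planar graphs of girth at least $6$ two parts are enough.
Havet and Sereni~\cite{HS} obtained a $(\Delta_2,\Delta_2)$-partition, and Axenovich, Ueckerdt, and Weiner~\cite{AUW} obtained two linear forests with short paths, both in the list setting.
The class $\PS$ arises from these graphs by allowing triangles, and the known bounds for it are weaker; see Table~\ref{table:known}, and see~\cite{TNNS} for a related variant with two forests.

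\begin{table}[h]
\centering
\small
\begin{tabular}{|c|c|}
\hline
Partitions of graphs in $\PS$ & References\\
\hline\hline
$(\Delta_4,\Delta_4)$, $(\Delta_3,\Delta_5)$, $(\Delta_2,\Delta_9)$ & Sittitrai and Nakprasit~\cite{SN}\\
$(\Delta_2,\Delta_6)$ & Liu and Lv~\cite{LL}\\
$(\F_3,\F_4)$ & Cho, Choi, and Park~\cite{CCP}\\
$(\Delta_3,\Delta_3)$ & Liu and Xiao~\cite{LX}; Li, Liu, and Lv~\cite{LLL}\\
\hline
$(\F_2,\F_2)$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Two-part partitions that exist for every graph in $\PS$}\label{table:known}
\end{table}

On the negative side, neither degree bound can be smaller than $2$.

\begin{thm}[\cite{SN}]\label{thm:SN}
For each positive integer $k$, some graph in $\PS$ has no $(\Delta_1,\Delta_k)$-partition.
\end{thm}

After proving their $(\F_3,\F_4)$ theorem, Cho, Choi, and Park~\cite{CCP} asked whether there is an integer $d$ such that all graphs in $\PS$ have an $(\F_2,\F_d)$-partition.
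We answer this with the smallest possible value of $d$.

\begin{thm}\label{thm:main}
Every planar graph without $4$-cycles and $5$-cycles has an $(\F_2,\F_2)$-partition.
\end{thm}

Theorem~\ref{thm:main} implies all the earlier results in Table~\ref{table:known}.
Together with Theorem~\ref{thm:SN}, it settles the problem for every pair of degree bounds, with or without the requirement that the parts be forests.

\begin{cor}\label{cor:all}
For non-negative integers $d_1$ and $d_2$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] every graph in $\PS$ has an $(\F_{d_1},\F_{d_2})$-partition;
\item[\rm(ii)] every graph in $\PS$ has a $(\Delta_{d_1},\Delta_{d_2})$-partition;
\item[\rm(iii)] $d_1\ge2$ and $d_2\ge2$.
\end{itemize}
\end{cor}

In fact we find a single forest such that every proper coloring of the forest gives a suitable coloring of the whole graph.

\begin{thm}\label{thm:forest}
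Let $G$ be a graph without $4$-cycles and $5$-cycles that embeds in the plane or the projective plane.
There is an acyclic set $F\subseteq E(G)$ such that, in every vertex coloring of $G$ in which no edge of $F$ is monochromatic, each color class induces a linear forest.
\end{thm}

A forest can be properly colored from any lists of size $2$.
Hence Theorem~\ref{thm:forest} implies both Theorem~\ref{thm:main} and its list version.

For planar graphs of girth at least $6$, Theorem~\ref{thm:forest} follows from the known decomposition of the edge set into a forest and a linear forest~\cite{MORZ,KKWWZ}.
Our proof follows the scheme used for such decompositions by Kim, Kostochka, West, Wu, and Zhu~\cite{KKWWZ}, with vertex capacities, a potential function, and contraction of sets of low potential.
Potential functions have also been applied to vertex partitions by Borodin and Kostochka~\cite{BK} and Yancey~\cite{Yancey}.
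What is new here is the treatment of triangles.
A triangle with an edge in $F$ has at most one monochromatic edge, so we can charge it less than three separate edges.
We also introduce a special kind of vertex that prevents monochromatic cycles from appearing when a contraction is undone.

Section~\ref{sec:proof} formulates a weighted statement suited to induction, lists the reducible configurations, and carries out the discharging.
Reducibility is proved in Section~\ref{sec:rc}, and Section~\ref{sec:future} contains open questions.
Throughout, $A+v$ and $A-v$ abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$, and a set of edges is identified with the graph that it forms.

\section{Proof of Theorem~\ref{thm:forest}}\label{sec:proof}

\subsection{A Weighted Statement}

A \emph{system} is a graph $H$ with the following additional data.
The edge set is partitioned into \emph{pieces}, each of which is a single edge, called a \emph{link}, or a triangle, called a \emph{triple}.
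We name a piece by its vertex set; note that two pieces share at most one vertex.
The vertex set is partitioned into the \emph{core} $C(H)$ and the set of \emph{tips}, and each core vertex $v$ has a \emph{weight} $w(v)\in\{2,3,4,6\}$.
Tips have no weight.
We require the following.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Each tip lies in exactly one triple and in no link, and each triple contains at most one tip.
\item\label{S2} A vertex of weight $6$ lies in no link, and a vertex of weight $3$ or $4$ lies in at most one link.
\end{enumerate}
A triple is \emph{tipped} if it contains a tip, and \emph{full} otherwise.
The \emph{capacity} of a core vertex $v$ is
\[
c(v)=\begin{cases}2&\text{if } w(v)=6,\\ 1&\text{if } w(v)\in\{3,4\},\\ 0&\text{if } w(v)=2.\end{cases}
\]

Let $A\subseteq C(H)$.
A link \emph{costs} $2$ in $A$ if both of its ends are in $A$.
A triple costs $4$ in $A$ if exactly two of its vertices are in $A$, and it costs $9$ if all three are.
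In all other cases a piece costs $0$.
The \emph{potential} of $A$ is
\[
\rho_H(A)=\sum_{v\in A}w(v)-(\text{total cost in $A$ of the pieces of $H$}).
\]
The system is \emph{sparse} if $\rho_H(A)\ge1$ for every non-empty $A\subseteq C(H)$.

Given $F\subseteq E(H)$, a \emph{selection} for $F$ is a set consisting of one edge outside $F$ from each triple.
We call $F$ a \emph{good forest} of $H$ if it satisfies~\ref{G1} and every selection $M$ for $F$ satisfies~\ref{G2} and~\ref{G3}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $F$ is acyclic, and it contains every link and at least one edge of every triple.
\item\label{G2} Each core vertex $v$ is incident with at most $c(v)$ edges of $M$.
\item\label{G3} $M$ contains no cycle and no path between two distinct vertices of weight $3$.
\end{enumerate}

\begin{thm}\label{thm:system}
Every sparse system has a good forest.
\end{thm}

The embedding enters the proof of Theorem~\ref{thm:forest} only through the next lemma, in which $t(G)$ is the number of triangles of $G$.

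\begin{lem}\label{lem:euler}
If a graph $G$ with at least one vertex has no $4$-cycles and $5$-cycles and embeds in the plane or the projective plane, then
\begin{equation}\label{eq:euler}
6|V(G)|-4|E(G)|+3t(G)\ge6.
\end{equation}
\end{lem}

\begin{proof}
The left side of~\eqref{eq:euler} is additive over components and decreases when a vertex of degree $1$ is deleted.
It equals $6$ for $K_1$ and $9$ for $K_3$.
So we may assume that $G$ is connected, has minimum degree at least $2$, and is not $K_3$.

Take a cellular embedding of $G$ in the sphere or the projective plane, with $f$ faces.
No facial walk immediately retraces an edge, so a facial walk of length at most $5$ is a cycle, and hence a triangle.
Since $G\ne K_3$, no triangle bounds two faces.
Thus $2|E(G)|\ge6f-3t(G)$, and by Euler's formula the left side of~\eqref{eq:euler} is at least $6(|V(G)|-|E(G)|+f)\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest} from Theorem~\ref{thm:system}]
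As $G$ has no $4$-cycle, its triangles are edge-disjoint.
Build a system $H$ with core $V(G)$, all weights equal to $6$, and no links.
Every triangle of $G$ is a full triple, and every other edge of $G$ is completed to a tipped triple by a new tip.
For non-empty $A\subseteq V(G)$, Lemma~\ref{lem:euler} gives
\[
\rho_H(A)=6|A|-4|E(G[A])|+3t(G[A])\ge6.
\]
So $H$ has a good forest $F_H$.
Let $F=F_H\cap E(G)$, and color $V(G)$ so that no edge of $F$ is monochromatic.

A full triple is not monochromatic, so it has at most one monochromatic edge.
A tipped triple has only one edge in $G$.
Moreover, every triple has an edge outside $F_H$, because $F_H$ is acyclic.
Therefore the monochromatic edges of $G$ are contained in a selection for $F_H$.
By~\ref{G2} and~\ref{G3}, they form a linear forest.
\end{proof}

It remains to prove Theorem~\ref{thm:system}.
From now on, $H$ is a sparse system with no good forest, chosen with the fewest core vertices and, subject to this, the fewest triples.
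We write $C=C(H)$ and $\rho=\rho_H$.

\subsection{Reducible Configurations}

A vertex of weight $6$ is \emph{needy} if it lies in exactly two triples and at least one of them is tipped.
We show in Section~\ref{sec:rc} that $H$ contains none of the following.

\begin{enumerate}[label=\textbf{[C\arabic*]}]
\item\label{C1} (Lemma~\ref{lem:basic}) A core vertex that lies in no piece, or whose only piece is a link.
\item\label{C2} (Lemma~\ref{lem:basic}) A vertex of weight at least $3$ whose only piece is a tipped triple.
\item\label{C3} (Lemma~\ref{lem:weights}) A triple containing two vertices of weight at most $3$.
\item\label{C4} (Lemma~\ref{lem:weights}) A vertex of weight $4$.
\item\label{C5} (Lemma~\ref{lem:weights}) A tipped triple containing a vertex of weight $2$.
\item\label{C6} (Lemma~\ref{lem:six}) A vertex of weight $6$ that lies in exactly one triple.
\item\label{C7} (Lemma~\ref{lem:six}) A needy vertex neither of whose triples contains a vertex of weight $2$.
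\item\label{C8} (Lemma~\ref{lem:twoneedy}) A triple consisting of two needy vertices and a vertex of weight $2$ that lies in no other piece.
\end{enumerate}

\subsection{Discharging}

Give each core vertex $v$ the initial charge $-w(v)$.
Give each piece its cost in $C$, which is $2$ for a link, $4$ for a tipped triple, and $9$ for a full triple.
The empty system has a good forest, so $C\neq\emptyset$, and the charges sum to $-\rho(C)<0$.

By~\ref{C3} and~\ref{C4}, all but at most one of the core vertices of a triple have weight $6$.
The pieces pass charge to their core vertices by the following rules.

\begin{enumerate}[label=\textbf{R\arabic*}]
\item\label{R1} A link sends $1$ to each of its ends.
\item\label{R2} A tipped triple sends $2$ to each of its two core vertices.
\item\label{R3} A full triple with no vertex of weight $2$ sends $3$ to each of its vertices.
\item\label{R4} Let $T=\{z,x,y\}$ be a full triple with $w(z)=2$.
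\begin{enumerate}
\item If $z$ lies in another piece, then $T$ sends $1$ to $z$ and $4$ to each of $x$ and $y$.
\item Otherwise, $T$ sends $2$ to $z$, sends $4$ to each of $x,y$ that is needy, and sends $3$ to each of $x,y$ that is not.
\end{enumerate}
\end{enumerate}

\begin{clm}\label{clm:piece}
No piece ends with negative charge.
\end{clm}

\begin{proof}
Under \ref{R1}, \ref{R2}, \ref{R3}, and \ref{R4}(a), a piece sends exactly its initial charge.
Under \ref{R4}(b), it sends at most $2+4+3=9$ by~\ref{C8}.
\end{proof}

\begin{clm}\label{clm:vertex}
No core vertex ends with negative charge.
\end{clm}

\begin{proof}
We show that each core vertex $v$ receives at least $w(v)$.
By~\ref{C1}, $v$ lies in some piece, and by~\ref{C4}, $w(v)\in\{2,3,6\}$.

Suppose that $w(v)=2$.
Every piece containing $v$ sends it at least $1$, so we may assume that there is only one.
This piece is a full triple by~\ref{C1} and~\ref{C5}, and it sends $2$ to $v$ by \ref{R4}(b).

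Suppose that $w(v)=3$.
Then $v$ receives $1$ from a link, $2$ from a tipped triple, and $3$ from a full triple.
If $v$ lies in only one piece, then that piece is a full triple by~\ref{C1} and~\ref{C2}.
Otherwise $v$ receives at least $1+2=3$, since at most one of its pieces is a link by~\ref{S2}.

Suppose that $w(v)=6$.
By~\ref{S2} and~\ref{C6}, $v$ lies in at least two triples.
It receives $2$ from each tipped one and at least $3$ from each full one, which is enough unless $v$ is needy.
If $v$ is needy, then by~\ref{C7} and~\ref{C5} one of its triples is full and contains a vertex of weight $2$.
That triple sends $4$ to $v$ by~\ref{R4}, and the other triple sends $2$.
\end{proof}

The rules do not change the total charge, which is negative, so Claims~\ref{clm:piece} and~\ref{clm:vertex} give a contradiction.
This proves Theorem~\ref{thm:system}.

\section{Proofs for Reducible Configurations}\label{sec:rc}

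Whenever we remove a triple from a system, we also delete its tip, if it has one.
Whenever we delete a core vertex, we also remove all pieces that contain it.

\begin{lem}\label{lem:basic}
The system $H$ contains neither {\rm\ref{C1}} nor {\rm\ref{C2}}, and $|C|\ge3$.
\end{lem}

\begin{proof}
Let $x$ be a vertex as in~\ref{C1} or~\ref{C2}, and delete it.
The potentials of the subsets of $C-x$ do not change, so the resulting system has a good forest $F'$.
In the case of~\ref{C1}, we obtain a good forest of $H$ by adding to $F'$ the link at $x$, if there is one.

In the case of~\ref{C2}, let $\{x,a,t\}$ be the triple of $x$, with tip $t$, and let $F=F'\cup\{xa,at\}$.
Then $F$ satisfies~\ref{G1}.
A selection for $F$ consists of a selection for $F'$ and the isolated edge $xt$.
Since $c(x)\ge1$ and $t$ is a tip, $F$ is good, a contradiction.

Finally, suppose that $|C|\le2$.
Every piece has at least two core vertices, so $H$ has at most one piece.
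Since~\ref{C1} is absent, $H$ is a single tipped triple.
Since $\rho(C)\ge1$, one of its core vertices has weight at least $3$, which gives~\ref{C2}.
\end{proof}

The next lemma is the main step, and it is the reason for allowing weight $3$.

\begin{lem}\label{lem:gap}
If $A\subsetneq C$ and $|A|\ge2$, then $\rho(A)\ge3$.
\end{lem}

\begin{proof}
Suppose that $\rho(A)\le2$, and let $v\in C\setminus A$.
Consider a piece that contains $v$ and meets $A$.
When $v$ is added to $A$, its cost rises by $2$ if it is a link, by $4$ if it is a triple with one vertex in $A$, and by $5$ if it is a triple with two vertices in $A$.
If there were two such pieces, then by~\ref{S2} the total rise would be at least $w(v)+2$, giving $\rho(A+v)\le0$.
Together with~\ref{S1}, this shows that
\begin{equation}\label{eq:one}
\text{every vertex outside $A$ lies in at most one piece that meets $A$.}
\end{equation}
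Let $W$ be the set of vertices of $C\setminus A$ that lie in a triple with two vertices of $A$.
For $v\in W$ we have $1\le\rho(A+v)\le2+w(v)-5$, so $w(v)\in\{4,6\}$.

We split $H$ into two systems.
The system $H_1$ has core $A$, with the same weights, and its pieces are those of $H$ with at least two vertices in $A$.
The vertices of $W$ are tips of $H_1$, which is allowed by~\eqref{eq:one}.
Subsets of $A$ have the same potential in $H_1$ as in $H$, so $H_1$ is sparse.

The system $H_2$ is formed from the core $C$ and all the other pieces as follows.
Identify the vertices of $A$ into one core vertex $a$ of weight $2$.
For each $v\in W$, add a new link $av$, and change the weight of $v$ from $6$ to $3$ or from $4$ to $2$.
By~\eqref{eq:one}, no parallel edges arise.
A vertex of weight $6$ was in no link, so~\ref{S2} holds in $H_2$.

To see that $H_2$ is sparse, let $B\subseteq C\setminus A$.
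For each $v\in B\cap W$, a cost of $5$ has been replaced by a link of cost $2$ and a loss of weight of at most $3$.
Hence
\[
\rho_{H_2}(B+a)\ge\rho(B\cup A)-\rho(A)+2\ge1.
\]
If $B$ meets $W$, then adding $a$ to $B$ adds weight $2$ and at least one link, so $\rho_{H_2}(B)\ge\rho_{H_2}(B+a)\ge1$.
If $B$ is non-empty and avoids $W$, then $\rho_{H_2}(B)=\rho(B)\ge1$.

Both systems have fewer core vertices than $H$, so they have good forests $F_1$ and $F_2$.
Let $F_2^-$ be $F_2$ without the new links, viewed as a set of edges of $H$, and let $F=F_1\cup F_2^-$.
We show that $F$ is a good forest of $H$.

The forest $F_2$ contains all the new links, and contracting them leaves a forest.
Thus $F_2^-$ remains acyclic when $V(H_1)$ is identified into a single vertex.
As $F_1$ is an acyclic set of edges of $H_1$, it follows that $F$ is acyclic.
The rest of~\ref{G1} is inherited from $F_1$ and $F_2$.

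A selection for $F$ has the form $M=M_1\cup M_2$, where $M_i$ is a selection for $F_i$ in $H_i$.
Since $a$ has capacity $0$, no edge of $M_2$ meets $A$.
So a vertex incident with both $M_1$ and $M_2$ lies in $W$.
Each $v\in W$ is incident with at most one edge of $M_1$, and its capacity in $H_2$ is $c(v)-1$.
This gives~\ref{G2}.

Suppose that $Q\subseteq M$ is a cycle, or a path between two distinct vertices of weight $3$ in $H$.
No vertex of $W$ has weight $3$ in $H$, so $Q\not\subseteq M_1$ by~\ref{G3} for $H_1$.
Also, $M_2$ contains no cycle.
Hence $Q$ has a maximal subpath $Q'\subseteq M_2$ with two distinct ends.
Each end of $Q'$ is an end of $Q$ or is incident with both $M_1$ and $M_2$.
In the first case it lies outside $A\cup W$ and still has weight $3$ in $H_2$.
In the second case it is a vertex of $W$ with positive capacity in $H_2$, so again it has weight $3$ in $H_2$.
This contradicts~\ref{G3} for $H_2$.
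Therefore $F$ is a good forest of $H$, a contradiction.
\end{proof}

The remaining proofs follow a common pattern.
To \emph{lower} a vertex of weight $6$, $4$, or $3$ is to change its weight to $4$, $2$, or $2$, respectively.
This decreases its weight by at most $2$ and its capacity by exactly $1$.
A \emph{reduction} of $H$ is obtained by removing at least one triple, possibly deleting some core vertices, and lowering some core vertices once each.
We may also keep one edge of a removed triple as a new link, provided that each of its ends is lowered or has weight $2$.
This proviso preserves~\ref{S2}, so a reduction is a system.

\begin{lem}\label{lem:tool}
Let $H'$ be a reduction of $H$.
\begin{itemize}
\item[\rm(i)] Suppose that $\rho_{H'}(A)\ge\rho(A)-2$ for all $A\subseteq C(H')$ and, if $C(H')=C$, that $\rho_{H'}(C)\ge\rho(C)$.
Then $H'$ has a good forest.
\item[\rm(ii)] Let $M'$ be a selection for a good forest of $H'$.
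Let $P$ be a path in $H$ whose first vertex $p$ is a lowered vertex or a deleted tip.
Suppose that each other vertex of $P$ is a deleted tip, a deleted vertex of weight $6$, or a vertex that is lowered from weight $4$ and is the last vertex of $P$.
Then $M'\cup E(P)$ satisfies {\rm\ref{G2}} and {\rm\ref{G3}} in $H$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), a single core vertex always has positive potential, and larger sets have positive potential in $H'$ by Lemma~\ref{lem:gap} and the hypotheses.
So $H'$ is sparse, and the minimality of $H$ applies.

For (ii), each vertex of $P-p$ is deleted or has capacity $0$ in $H'$, so it is not incident with $M'$.
If $p$ is a core vertex, then it is incident with at most $c(p)-1$ edges of $M'$.
This gives~\ref{G2}.

Since $P$ meets $M'$ in at most the vertex $p$, no cycle of $M'\cup E(P)$ uses an edge of $P$.
For the same reason, a path that uses an edge of $P$ has an end in $P-p$, and that end does not have weight $3$.
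Finally, a vertex of weight $3$ in $H$ that is incident with $M'$ was not lowered, so it has weight $3$ in $H'$.
Thus~\ref{G3} follows from~\ref{G3} for $H'$.
\end{proof}

\begin{lem}\label{lem:weights}
The system $H$ contains none of {\rm\ref{C3}}, {\rm\ref{C4}}, and {\rm\ref{C5}}.
\end{lem}

\begin{proof}
If two core vertices $u$ and $v$ lie in a common triple, then $\rho(\{u,v\})=w(u)+w(v)-4$.
Since $|C|\ge3$, Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:seven}
w(u)+w(v)\ge7.
\end{equation}
This excludes~\ref{C3}.

For~\ref{C4}, suppose that $w(x)=4$.
By~\ref{S2} and the absence of~\ref{C1}, $x$ lies in a triple $T=\{x,u,v\}$, where we may assume that $u\in C$.
By~\eqref{eq:seven}, every core vertex of $T$ has weight at least $3$.
Remove $T$, lower all its core vertices, and keep $uv$ as a link if $T$ is full.

Consider the change in the potential of a set $A\subseteq C$.
It is at least $-2$ if $|A\cap T|\le1$.
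If $T$ is tipped and $|A\cap T|=2$, it is at least $-4+4=0$.
If $T$ is full, it is at least $-4+4-2=-2$ when $|A\cap T|=2$, and at least $-6+9-2=1$ when $|A\cap T|=3$.
By Lemma~\ref{lem:tool}~(i), the reduction has a good forest $F'$.

Let $F=F'\cup\{uv\}$.
Either $uv$ is already in $F'$ or $v$ is a deleted tip, so $F$ satisfies~\ref{G1}.
A selection for $F$ consists of a selection for $F'$ and one of the paths $ux$ and $vx$.
By Lemma~\ref{lem:tool}~(ii), $F$ is a good forest of $H$, a contradiction.

For~\ref{C5}, let $\{z,x,t\}$ be a triple with tip $t$ and $w(z)=2$.
By~\eqref{eq:seven}, $w(x)=6$.
Remove the triple, lower $x$, and keep $zx$ as a link.
The potential of a set falls by $2$ if it contains $x$ but not $z$, and it is unchanged otherwise.
So the reduction has a good forest $F'$.
The set $F=F'\cup\{zt\}$ satisfies~\ref{G1}, and a selection for $F$ consists of a selection for $F'$ and the path $xt$.
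By Lemma~\ref{lem:tool}~(ii), $F$ is good, a contradiction.
\end{proof}

\begin{lem}\label{lem:six}
The system $H$ contains neither {\rm\ref{C6}} nor {\rm\ref{C7}}.
\end{lem}

\begin{proof}
Let $x$ be a vertex as in~\ref{C6} or~\ref{C7}.
In the case of~\ref{C7}, fix a tipped triple $T^*=\{x,a,t\}$ with tip $t$.
In both cases, let $T=\{x,u,v\}$ be the remaining triple of $x$, where $u\in C$.

First suppose that $T$ has no vertex of weight $2$.
Delete $x$, lower the core vertices among $u$ and $v$, and keep $uv$ as a link if $T$ is full.
The potential of a subset of $C-x$ changes by at least $-2$ if it contains at most one of $u$ and $v$, and by at least $-4+4-2=-2$ if it contains both.
So the reduction has a good forest $F'$.

Let $F$ be $F'\cup\{uv\}$, together with $xa$ and $at$ in the case of~\ref{C7}.
Each edge of $F\setminus F'$ is a pendant edge of $F$, so $F$ satisfies~\ref{G1}.
A selection for $F$ consists of a selection for $F'$ and one path, which is $ux$ or $vx$ in the case of~\ref{C6}, and $uxt$ or $vxt$ in the case of~\ref{C7}.
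By Lemma~\ref{lem:tool}~(ii), $F$ is good, a contradiction.

Now suppose that $T$ has a vertex of weight $2$, say $u$.
Then we are in the case of~\ref{C6}.
By Lemma~\ref{lem:weights}, $T$ is full and $w(v)=6$.
Delete $x$, lower $v$, and keep $uv$ as a link.
No subset of $C-x$ loses more than $2$ in potential, so the reduction has a good forest $F'$.
The set $F=F'\cup\{xu\}$ satisfies~\ref{G1}, and a selection for $F$ consists of a selection for $F'$ and the path $vx$.
Again $F$ is good by Lemma~\ref{lem:tool}~(ii), a contradiction.
\end{proof}

\begin{lem}\label{lem:twoneedy}
The system $H$ does not contain {\rm\ref{C8}}.
\end{lem}

\begin{proof}
Let $\{z,x,y\}$ be a triple in which $x$ and $y$ are needy, $w(z)=2$, and $z$ lies in no other piece.
This triple is full, so the other triples of $x$ and $y$ are tipped.
Call them $\{x,a,s\}$ and $\{y,b,t\}$, with tips $s$ and $t$.
Since two pieces share at most one vertex, $a,b\notin\{z,x,y\}$; the case $a=b$ is allowed.
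Since~\ref{C5} is absent, $w(b)\ge3$.

Delete $z$, $x$, and $y$, and lower $b$.
By Lemma~\ref{lem:tool}~(i), the reduction has a good forest $F'$.
Let
\[
F=F'\cup\{yz,\;zx,\;xa,\;as,\;bt\}.
\]
We have attached the pendant path $yzxa$ and the pendant edges $as$ and $bt$ to $F'$, so $F$ satisfies~\ref{G1}.
A selection for $F$ consists of a selection for $F'$, the edges $xy$ and $xs$, and one of $yb$ and $yt$.
The three added edges form the path $byxs$ or the path $tyxs$.
By Lemma~\ref{lem:tool}~(ii), $F$ is a good forest of $H$, a contradiction.
\end{proof}

\section{Future Research Directions}\label{sec:future}

Corollary~\ref{cor:all} covers all pairs of finite degree bounds, and Theorem~\ref{thm:main} also gives an $(\F_2,\F)$-partition of every graph in $\PS$.
An $(\F_0,\F)$-partition does not always exist, since it would give a proper $3$-coloring.
The one remaining case with an unbounded part is the second question of Cho, Choi, and Park, which we do not settle.

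\begin{ques}[\cite{CCP}]
Do all graphs in $\PS$ have an $(\F_1,\F)$-partition?
\end{ques}

Our argument does not bound the lengths of the paths in the two linear forests, although such a bound is known for planar graphs of girth at least $6$~\cite{AUW}.

\begin{ques}
Is there a constant $\ell$ such that every graph in $\PS$ has an $(\F_2,\F_2)$-partition in which each path has at most $\ell$ edges?
\end{ques}

\end{document}
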